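\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{Notation}{Notation}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sJ}{\mathcal{J}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Art}{\mathbf{Art}_{\C}}
\newcommand{\Def}{\operatorname{Def}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
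\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\reg}{\mathrm{reg}}

\begin{document}

\title[Calabi--Yau manifolds and reduced divisors]{Unobstructed Joint Deformations of\\ Calabi--Yau Manifolds and Reduced Divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Using the existence of good minimal models, we prove that the deformations of a pair $(X,D)$ are unobstructed when $X$ is a complex projective manifold with torsion canonical bundle and $D$ is a reduced divisor with arbitrary singularities. This fails for nonreduced divisors. We also show that, if $K_X$ is trivial and $H^1(X,\Oh_X)=0$, the loci where the number of sections of a line bundle jumps are finite unions of linear subspaces of the Kuranishi space.
\end{abstract}

\keywords{deformation of pairs; Calabi--Yau manifolds; Bogomolov--Tian--Todorov theorem; flops}
\subjclass[2020]{14D15; 14J32; 14E30; 32G05}
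\maketitle

\section{Introduction}

Let $D$ be the divisor of a section $\sigma$ of a line bundle $L$ on a complex projective manifold $X$ of dimension $n$. The flat deformations of the pair $(X,D)$ are the same as the deformations of the triple $(X,L,\sigma)$. Iacono and Manetti \cite{IM} showed that they are governed by a DG-Lie structure on the derived sections of Welters' complex \cite{Welters}
\begin{equation}\label{eq.welters}
\sP(X,L)\xrightarrow{e_\sigma}L,
\end{equation}
in which first-order differential operators on $L$ are applied to $\sigma$.

Suppose that $K_X$ is torsion. Then $X$ is unobstructed by the Bogomolov--Tian--Todorov theorem, and so is the pair $(X,L)$ \cite{IM21,LP}. It remains to decide whether the section can create obstructions. It does not when $D$ is smooth, by a theorem of Ran \cite[Theorem~2.1]{Ran} (see also \cite{Iacono}), or when $H^1(X,L)=0$ \cite[Remark~6.5]{IM}. Ran's theorem is the starting point of the recent proof that semiample line bundles on $X$ remain numerically semiample under deformation \cite{BDF}. On the other hand, two neighbouring problems can be obstructed: flat deformations of a manifold with a normal crossing anticanonical divisor \cite{FPR}, and deformations of a Calabi--Yau manifold with a vector bundle \cite{Zhang}.

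Our main result settles the question for all reduced divisors, with no condition on singularities, positivity or cohomology.

\begin{Theorem*}[Theorem \ref{thm.main}]
Let $X$ be a complex projective manifold with torsion canonical bundle and let $D\subset X$ be a reduced divisor. Then $\Def_{(X,D)}$ is unobstructed.
\end{Theorem*}

The hypothesis is sharp: a single component of multiplicity two can produce obstructions (Example~\ref{ex.K3}).

When $K_X$ is trivial and $H^1(X,\Oh_X)=0$ we can say exactly where $D$ deforms. Let $B$ be the Kuranishi space of $X$, let $\Omega_t$ be a holomorphic volume form on the fibre $X_t$, and let $[D]\in H^2_D(X,\C)$ be the class of $D$ in cohomology with supports. The periods of $\Omega_t$ give flat coordinates on $B$, so it makes sense to speak of linear subspaces of $B$.

\begin{Theorem*}[Theorems \ref{thm.regular} and \ref{thm.jump}]
Let $X$ be projective, with $K_X$ trivial and $H^1(X,\Oh_X)=0$.
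\begin{enumerate}
\item If $D$ is reduced, the equation $[D]\cup[\Omega_t]=0$ in $H^{n+2}_D(X,\C)$ defines a linear subspace $\Lambda_D\subseteq B$, and the deformation space of $(X,D)$ is the germ of $\Lambda_D\times|D|$ at $(0,D)$.
\item For every line bundle $L$ and every $k$, the set of $t\in B$ such that $L$ deforms to $X_t$ with at least $k$ independent sections is a finite union of linear subspaces.
\end{enumerate}
\end{Theorem*}

The first item is a semiregularity theorem in the spirit of Bloch \cite{Bloch}, with no semiregularity hypothesis. The second is an analogue, for moduli of Calabi--Yau manifolds, of the linearity theorem of Green and Lazarsfeld \cite{GL}.

These results use the existence of good minimal models (Theorem~\ref{thm.gmm}). That theorem is classical in dimension at most three; in higher dimension we rely on the recent preprints \cite{OpenAI,HJL}. It enters only through the alternative (I)--(II) at the end of Section~\ref{sec.review}. Two cases in arbitrary dimension do not depend on those preprints. One is item (1) when every component of $D$ is big. The other is unobstructedness when $(X,D)$ is log canonical outside a finite set, which we prove for compact K\"ahler $X$ by Hodge theory alone (Theorem~\ref{thm.lc}).

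The proof runs as follows. We first compute the image in $H^{n+2}_D(X,\C)$ of the obstruction to lifting $\sigma$. For log canonical divisors this image detects the obstruction, and for all divisors it does so at first order. To go further we run a minimal model program for $D$. If, after some flops, $D$ becomes semiample, then its sections extend wherever $L$ does; here we adapt the invariant cycle argument of \cite{BDF} to singular models. Otherwise a component $E$ of $D$ is contracted. Then either $E$ deforms along with $D$, or a flop of the Kuranishi family turns $D$ into $D-E$. In both cases we conclude by induction. The idea of attaching a reflection to an exceptional divisor comes from work of Wilson, Szendr\H{o}i and Lutz on threefolds \cite{Wilson,Szendroi,Lutz} and of Markman on symplectic manifolds \cite{Markman}. Our treatment of flops in families follows Koll\'ar and Mori \cite{KM92}.

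\begin{Notation}
We work over $\C$ in the analytic topology; manifolds are connected. Bases of families are germs, and total spaces are germs along the central fibre. We write $\Art$ for the category of local Artin $\C$-algebras with residue field $\C$. A subscript $S$ or $A$ denotes base change to a germ $S$ or to $\Spec A$, and a tangent vector $\xi$ is viewed as a map from $\Spec\C[\varepsilon]/(\varepsilon^2)$. A bimeromorphic morphism is \emph{small} if it has no exceptional divisor.
\end{Notation}

\section{A brief review of flat coordinates and minimal models}\label{sec.review}

Let $X$ be a compact K\"ahler manifold of dimension $n$ with a nowhere vanishing holomorphic $n$-form $\Omega$, and let $f\colon\sX\to B$ be its Kuranishi family. The germ $B$ is smooth. We identify $H^*(X_t,\C)$ with $H^*(X,\C)$ and normalise the volume forms so that
\[[\Omega_t]=\Omega+p(t)+r(t),\qquad p(t)\in H^{n-1,1}(X),\quad r(t)\in\bigoplus_{q\ge2}H^{n-q,q}(X).\]
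The differential of $p$ at $0$ is the contraction isomorphism $H^1(X,\Theta_X)\to H^{n-1,1}(X)$. We use $p$ to identify $B$ with the germ of $H^{n-1,1}(X)$ at the origin, so that $p(t)=t$. These are the \emph{flat coordinates}. We do not distinguish between a linear subspace, its germ and its tangent space.

For a line bundle $L$ and an effective divisor $D$, define the linear subspaces
\[B_L=\{t\in B\mid c_1(L)\cup t=0\},\qquad
\Lambda_D=\{t\in B\mid [D]\cup t=0\text{ in }H^{n+2}_D(X,\C)\}.\]
Clearly $\Lambda_D\subseteq B_{\Oh(D)}$.

\begin{Lemma}\label{lem.bundle}
Let $S\to B$ be a map from a smooth germ. The following are equivalent: $L$ extends to $\sX_S$; the class $c_1(L)\cup[\Omega_t]$ vanishes on $S$; the germ $S$ maps into $B_L$.
\end{Lemma}

\begin{proof}
The sheaves $R^if_*\Oh$ are free and commute with base change. By the exponential sequence, $L$ extends if and only if $c_1(L)$ has no $(0,2)$-part on any fibre, which is the second condition. The class $c_1(L)\cup[\Omega_t]$ belongs to $F^nH^{n+2}(X_t)$. For small $t$ this space projects isomorphically onto $H^{n,2}(X)$, and the projection of our class is $c_1(L)\cup t$.
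\end{proof}

We write $\sL$ for an extension of $L$. If $H^1(X,\Oh_X)=0$ it is unique, also over Artin rings. We shall use freely two consequences of Grauert's theorems. A section of $L$ that lifts over every Artin quotient of $\Oh_{S,0}$ extends to $\sL$. If all sections of $L$ extend, over a germ or an Artin ring, then the direct image of $\sL$ is free and commutes with base change.

\begin{Theorem}[\cite{OpenAI,HJL}]\label{thm.gmm}
A complex projective klt pair $(X,\Delta)$ with $K_X+\Delta$ pseudo-effective has a good minimal model.
\end{Theorem}

For $\dim X\le3$ see \cite{KMM}, and for $K_X+\Delta$ big see \cite{BCHM}. We need only the case where $X$ is smooth, $K_X$ is trivial and $\Delta=\epsilon D$, with $D$ effective and $\epsilon>0$ small and rational. When a good minimal model exists, the minimal model program with scaling of an ample divisor terminates at one \cite[Lemma~2.4 and Corollary~2.9]{HX}. We stop the program just before its first divisorial contraction, if there is any. This gives a finite sequence of flops $X\dashrightarrow X'$, with $X'$ projective, $\Q$-factorial and terminal, and $K_{X'}$ trivial, such that the transform $D'$ of $D$ satisfies one of the following:
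\begin{itemize}
\item[(I)] $D'$ is semiample;
\item[(II)] there is an extremal divisorial contraction $\pi\colon X'\to Y$ such that $-D'$ is $\pi$-ample.
\end{itemize}

\section{Obstructions and cohomology with supports}

We keep the K\"ahler setting of Section~\ref{sec.review}. Let $\sigma\ne0$ be a section of $L$, with divisor $D$, and put $U=X\setminus D$. Consider the maps
\[H^1(X,L)\xrightarrow{\ \kappa\ }H^{n+1}(U,\C)\xrightarrow{\ \delta\ }H^{n+2}_D(X,\C),\]
where $\kappa(\theta)=[\sigma^{-1}\theta\wedge\Omega]$ on Dolbeault representatives and $\delta$ is the connecting map.

Fix $A\in\Art$, an ideal $I$ with $\m_AI=0$, and a map $\Spec A\to B$. Denote by $X_A$ the induced deformation and by $\Omega_A$ its volume form. Let $L_A$ be an extension of $L$ to $X_A$, and $\bar\sigma$ a lifting of $\sigma$ over $A/I$. The obstruction to lifting $\bar\sigma$ to $L_A$ is a class $\theta\in H^1(X,L)\otimes I$.

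\begin{Lemma}\label{lem.formula}
In $H^{n+2}_D(X,\C)\otimes A$ we have $\delta\kappa(\theta)=\pm2\pi i\,[D]\cup[\Omega_A]$.
\end{Lemma}

\begin{proof}
Choosing differentiable trivialisations, we view $\Oh_{X_A}$ and $L_A$ as subsheaves of $C^\infty_X\otimes A$ and $C^\infty(L)\otimes A$. Then $\Omega_A$ is a closed form with coefficients in $A$. Types of forms will refer to $X_A$. A partition of unity gives a connection $\nabla$ on $C^\infty(L)\otimes A$ whose connection forms, in holomorphic frames of $L_A$, have type $(1,0)$. Its curvature $R$ satisfies $R\wedge\Omega_A=0$.

Lift $\bar\sigma$ to a smooth section $s$; then $\nabla^{0,1}s$ represents $\theta$. On $U$ put $\alpha=\nabla s/s$, so that $d\alpha=R$. The pair $(R,\alpha)$ is a cocycle in the relative de Rham complex of $(X,U)$. It changes by a coboundary if we change $\nabla$, or if we multiply $s|_U$ by the exponential of a smooth function on $U$. Since $s/\sigma\equiv1$ modulo $\m_A$, we may compute its class using $\sigma$ and a connection on $L$. Hence the class is $\pm2\pi i[D]$. Finally,
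\[(R,\alpha)\wedge\Omega_A=(0,\,s^{-1}\nabla^{0,1}s\wedge\Omega_A)=(0,\,\sigma^{-1}\theta\wedge\Omega),\]
because $\m_AI=0$.
\end{proof}

Let $\mu\colon\hat X\to X$ be a log resolution of $D$ which is an isomorphism over $U$, and let $G=(\mu^*D)_{\rm red}$. The ideal $\sJ=\mu_*\Oh(K_{\hat X/X}+G-\mu^*D)$ is the multiplier ideal of $(1-\epsilon)D$. It is trivial exactly where $(X,D)$ is log canonical. Local vanishing and the degeneration of the logarithmic Hodge spectral sequence \cite{Deligne} show that $\kappa$ induces an isomorphism
\begin{equation}\label{eq.log}
H^1(X,L\otimes\sJ)=H^1(\hat X,K_{\hat X}+G)\xrightarrow{\ \simeq\ }F^nH^{n+1}(U,\C).
\end{equation}

\begin{Proposition}\label{prop.hodge}
In the above situation:
\begin{enumerate}
\item If $\sigma$ lifts to $L_A$, then $[D]\cup[\Omega_A]=0$. This equation implies that $\Spec A$ maps into $\Lambda_D$.
\item If $\Spec A$ maps into $\Lambda_D$ and $\theta$ comes from $H^1(X,L\otimes\sJ)\otimes I$, then $\theta\in\sigma H^1(X,\Oh_X)\otimes I$.
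\end{enumerate}
\end{Proposition}

\begin{proof}
Cup product with $[D]$ is a morphism of mixed Hodge structures of type $(1,1)$. It therefore sends $H^{p,q}(X)$ into the summand $I^{p+1,q+1}$ of Deligne's splitting of $H^{n+2}_D(X,\C)$. Item (1) follows from Lemma~\ref{lem.formula} with $I=0$, by taking the component in $I^{n,2}$. In particular $[D]\cup\Omega=0$.

Under the assumptions of (2), the class $[D]\cup[\Omega_A]=[D]\cup r$ lies in $\bigoplus_{p<n}I^{p,q}\otimes A$. By \eqref{eq.log}, the class $\delta\kappa(\theta)$ lies in the complementary subspace $F^n\otimes A$. So both vanish. By strictness, $\kappa(\theta)$ is the restriction of an element of $F^nH^{n+1}(X,\C)\otimes I$. That is, $\kappa(\theta)=\kappa(\sigma\eta)$ for some $\eta\in H^1(X,\Oh_X)\otimes I$. Since $\sigma$ is a section of $L\otimes\sJ$, \eqref{eq.log} gives $\theta=\sigma\eta$.
\end{proof}

\begin{Corollary}\label{cor.tangent}
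Assume $H^1(X,\Oh_X)=0$ and let $\xi\in B_L$ be a tangent vector. Then $\sigma$ lifts along $\xi$ if and only if $\xi\in\Lambda_D$.
\end{Corollary}

\begin{proof}
At first order, $\theta$ is the image under $e_\sigma$ of the Kodaira--Spencer class in $H^1(X,\sP(X,L))$ \cite{Welters}. So it suffices to see that $e_\sigma$ takes values in $L\otimes\sJ$. If $g$ is a local equation of $D$ and $v$ is a local vector field, then $g^{-1}v(g)\Omega=d\log g\wedge(v\lrcorner\,\Omega)$, and this form has logarithmic poles on $\hat X$. Thus $\sJ$ contains $v(g)$, as well as $g$.
\end{proof}

\begin{Remark}\label{rem.cover}
If the pull-back of a pair $(X,D)$ to a finite \'etale cover is unobstructed, then so is $(X,D)$. Indeed, deformations pull back, compatibly with their obstructions in the second hypercohomology of \eqref{eq.welters}, and the trace shows that pull-back is injective on hypercohomology.
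\end{Remark}

\begin{Theorem}\label{thm.lc}
Let $X$ be a compact K\"ahler manifold with torsion canonical bundle, and $D$ an effective divisor such that $(X,D)$ is log canonical outside a finite set. Then $\Def_{(X,D)}$ is unobstructed.
\end{Theorem}

\begin{proof}
By Remark~\ref{rem.cover} we may assume that $K_X$ is trivial. Take a deformation of $(X,L,\sigma)$ over $A/I$, where $\m_AI=0$. The underlying deformation of $X$ is induced by a map to $B$, which lands in $\Lambda_D$ by Proposition~\ref{prop.hodge}(1). Lift it to $\Spec A\to\Lambda_D$. The given line bundle differs from the one provided by Lemma~\ref{lem.bundle} by the exponential of a class in $H^1(\m_{A/I}\Oh_{X_{A/I}})$. This class lifts to $X_A$, and hence so does the line bundle.

Since $\Oh_X/\sJ$ has finite support, $H^1(X,L\otimes\sJ)\to H^1(X,L)$ is onto. By Proposition~\ref{prop.hodge}(2), the obstruction to lifting the section is $\sigma\eta$ with $\eta\in H^1(X,\Oh_X)\otimes I$. It vanishes after twisting $L_A$ by $\exp(\pm\eta)$, which changes nothing over $A/I$.
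\end{proof}

\section{Flops of deformations}\label{sec.flops}

\begin{Lemma}\label{lem.flop}
Let $\pi\colon X_1\to Y$ be a birational morphism of normal projective varieties, with $X_1$ terminal and $K_{X_1}$ trivial. Let $M$ be a line bundle with $M^{-1}$ ample over $Y$, and let $\sX_1\to S$ be a flat deformation of $X_1$ over a smooth germ.
\begin{enumerate}
\item The morphism $\pi$ extends to a crepant bimeromorphic morphism $\Pi\colon\sX_1\to\sY$ onto a flat deformation of $Y$. Locally over $\sY$, the bundle $M$ has an extension $\sM$, unique up to isomorphism.
\item Assume that $\Pi$ is small. Then there is a small proper morphism $\Pi^+\colon\sX^+\to\sY$, with $\sX^+$ normal, such that the transforms $\sM^+$ of the local bundles $\sM$ are $\Q$-Cartier and ample over $\sY$. It is an isomorphism over the locus where $\Pi$ is. The space $\sX^+$ is flat over $S$, and its central fibre $X^+$ is normal, and birational and crepant over $Y$.
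\end{enumerate}
\end{Lemma}

\begin{proof}
The variety $Y$ has canonical singularities and trivial canonical sheaf, so $R^1\pi_*\Oh=0$ and $\pi$ extends by \cite[Proposition~11.4]{KM92}. By \cite{Elkik}, both total spaces have rational Gorenstein, hence canonical, singularities. The discrepancy divisor of $\Pi$ is effective and Cartier and restricts to zero on $X_1$, so it vanishes. Since $R^i\Pi_*\Oh=0$ for $i>0$, we have $R^1\Pi_*\Oh^*=R^2\Pi_*\mathbb Z$. The restriction of this sheaf to $Y$ is $R^2\pi_*\mathbb Z=R^1\pi_*\Oh^*$. This proves (1).

Locally over $\sY$, the morphism $\Pi$ is projective and $\sM=\Oh(\Delta)$ with $\Delta$ effective. The pair $(\sX_1,\epsilon\Delta)$ is klt. The relative log canonical algebra of a klt pair, for a projective morphism of complex spaces, is locally finitely generated \cite{DHP,Fujino}. So we can define $\sX^+$ as the relative Proj of $\bigoplus_k\Pi_*\sM^k$. It is small over $\sY$ (see \cite[Lemma~6.2]{KM98}), and the local constructions glue by uniqueness.

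For the last assertion we prove, by induction on $\dim S$, the same statement for every proper crepant bimeromorphic morphism $\nu\colon\mathcal W\to\sY$ with $\mathcal W$ normal. Let $\sY_1\subset\sY$ be the preimage of a smooth hypersurface of $S$. It has canonical singularities, so $(\sY,\sY_1)$ is plt by inversion of adjunction \cite[Theorem~5.50]{KM98}. A $\nu$-exceptional divisor lying over $\sY_1$ would have discrepancy at most $-1$ for this pair. Hence there is none, and $\mathcal W_1=\nu^*\sY_1$ is the strict transform of $\sY_1$. The pair $(\mathcal W,\mathcal W_1)$ is then plt, so $\mathcal W_1$ is normal \cite[Proposition~5.51]{KM98}. It is crepant over $\sY_1$ by adjunction. Induction gives the description of the central fibre. It also shows that the coordinates of $S$ form a regular sequence on $\mathcal W$, which gives flatness.
\end{proof}

\begin{Remark}\label{rem.basechange}
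Let $\mathcal F$ be a line bundle on $\sX_1$ near $\pi^{-1}(y)$, with restriction $F$ to $X_1$, and assume $(R^1\pi_*F)_y=0$. Then $\Pi_*\mathcal F$ is flat over $S$ at $y$, and commutes with base change to Artin rings. Indeed, by Nakayama's lemma $R^1\Pi_*$ vanishes on the restriction of $\mathcal F$ over each coordinate subspace of $S$. So the coordinates form a regular sequence on $\Pi_*\mathcal F$ with quotient $\pi_*F$, and we conclude by induction on the length.
\end{Remark}

\emph{From now on, unless otherwise stated, $X$ is projective, $K_X$ is trivial and $H^1(X,\Oh_X)=0$.} Let $X\dashrightarrow X'$ be a sequence of flops, and let $X^\circ$ be the common open subset on which all of them are isomorphisms. Its complement has codimension at least two in $X$ and in $X'$. We use the same letter for a divisor, or divisorial sheaf, on $X$ and for its transform on $X'$.

If $\pi$ in Lemma~\ref{lem.flop} is a flopping contraction, then $\Pi$ is small by semicontinuity of fibre dimension. Moreover $Y$ is terminal, so $X^+\to Y$ is small and $X^+$ is the flop of $X_1$. The inverse of a flop is again a flop. Therefore we can \emph{transport} a deformation of $X$ over a smooth germ to a deformation of $X'$, and conversely. The two total spaces are related by a bimeromorphic map which is an isomorphism near $X^\circ$. This map is an isomorphism in codimension one, and remains so after base change to any smooth germ.

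A line bundle $\sL$ on the first total space has a reflexive transform $\sL'$ on the second, which is invertible near $X'_\reg$. Let $V\subseteq X'_\reg$ be a Zariski open set whose complement in $X'$ has codimension at least two. For every $A$-point of the base we have
\begin{equation}\label{eq.hartogs}
H^0(X,\sL_A)=H^0(V,\sL'_A),
\end{equation}
since by Hartogs' theorem both sides can be computed on $V\cap X^\circ$. We denote by $\sX'\to B$ the transport of the Kuranishi family.

\begin{Proposition}\label{prop.semiample}
If $L$ has a nonzero section and is semiample on $X'$, then all sections of $L$ extend over $B_L$.
\end{Proposition}

\begin{proof}
We may assume that $L$ is nontrivial. On $X'$, the reflexive powers $L^k$ are Cohen--Macaulay \cite[Corollary~5.25]{KM98} and the singular locus has codimension at least three. Hence $H^1(X'_\reg,L^k)=H^1(X',L^k)$, and by \eqref{eq.hartogs} this space contains a complete obstruction to lifting sections of $L^k$. Below, $A$ is an Artin quotient of $\Oh_{B_L,0}$ and $I\cong\C$ is an ideal of $A$. Fix $N>0$ such that $L^N$ is invertible and globally generated on $X'$.

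\emph{Step 1: the sections of $L^N$ extend.} It suffices to treat a general section $\tau$. Let $\hat X$ be a common resolution of $X$ and $X'$ which is an isomorphism over $X^\circ$. Let $W'\subset X'$ be the divisor of $\tau$, let $\hat W\subset\hat X$ be its pull-back, and put $W^\circ=W'\cap X^\circ$. Then $\hat W$ is smooth, $W'$ has rational singularities, and $\dim(W'\setminus W^\circ)\le n-3$.

Let $\theta'$ be the obstruction to extending over $A$ a lifting of $\tau$ over $A/I$. Since $H^1(\hat X,K_{\hat X})=H^1(X,\Oh_X)=0$, the residue map
\[H^1(X',L^N)=H^1(\hat X,K_{\hat X}+\hat W)\to H^{n-1,1}(\hat W)\]
is injective. Let $\gamma$ be the image of $\theta'$. By Serre duality, we must show that $\int_{\hat W}\gamma\wedge\eta=0$ for every $\eta\in H^{0,n-2}(\hat W)$.

Apply Lemma~\ref{lem.formula} to $\tau$ and restrict to $X^\circ$, where the obstructions computed on $X$ and on $X'$ agree. The Thom isomorphism $H^{n+2}_{W^\circ}(X^\circ)\cong H^n(W^\circ)$ turns $\delta$ into the residue, and cup product with $[W^\circ]$ into restriction. Applying a linear form $A\to\C$ that is nonzero on $I$, we get
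\[\gamma|_{W^\circ}=\beta|_{W^\circ},\]
where $\beta\in H^n(X,\C)$ is a linear combination of the coefficients of $[\Omega_A]$. By Lemma~\ref{lem.bundle}, $c_1(L)\cup\beta=0$.

The class $\gamma-\beta|_{\hat W}$ is a sum of Gysin images from resolutions of the components of $\hat W\setminus W^\circ$ \cite[8.2.8]{Deligne}. The class $\eta$ vanishes on these resolutions, because it comes from $H^{n-2}(W',\Oh_{W'})$ and their images in $W'$ have dimension at most $n-3$. Hence $\int_{\hat W}\gamma\wedge\eta=\int_{\hat W}\beta\wedge\eta$.

Now let $\hat W$ vary in its linear system. By semisimplicity of the monodromy \cite[4.2.6]{Deligne}, the invariant part of $H^{n-2}(\hat W)$ has a unique monodromy-stable complement, and both are Hodge substructures. The invariant class $\beta|_{\hat W}$ pairs trivially with the complement, so we may assume that $\eta$ is invariant. The universal divisor is a projective bundle over $\hat X$. By the invariant cycle theorem \cite[4.1.1]{Deligne}, $\eta$ is therefore the restriction of a class $\tilde\eta\in H^{0,n-2}(\hat X)=H^{0,n-2}(X)$. Thus
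\[\int_{\hat W}\beta\wedge\eta=N\int_Xc_1(L)\wedge\beta\wedge\tilde\eta=0.\]

\emph{Step 2: the sections of $L$ extend.} Let $\sigma\neq0$ have divisor $D$, let $\bar\sigma$ be a lifting over $A/I$, and let $\theta'\in H^1(X',L)$ be its obstruction. By Step~1 and base change, $\bar\sigma^N$ lifts over $A$. Its obstruction is $N\sigma^{N-1}\theta'$, and so $\sigma^N\theta'=0$.

On a log resolution $q\colon\hat X\to X'$ of $(X',D)$, relative Kawamata--Viehweg vanishing gives
\[H^1(X',L^k)=H^1(\hat X,K_{\hat X}+\lceil kP\rceil),\qquad P=q^*D.\]
We use Koll\'ar's injectivity theorem in the form \cite[Theorem~3.2]{Kawamata}. It says that, for a semiample $\Q$-divisor $P$ with simple normal crossing fractional part, multiplication by a nonzero section of an integral positive multiple of $P$ is injective on the cohomology of $K_{\hat X}+\lceil P\rceil$. Hence $\theta'=0$.
\end{proof}

\section{Deformation of exceptional divisors}\label{sec.exceptional}

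Let $\pi\colon X'\to Y$ be an extremal divisorial contraction, with exceptional prime divisor $E$. Put $\Gamma=\pi(E)$, and let $\sigma_E$ be the canonical section of $\Oh(E)$. We apply Lemma~\ref{lem.flop} to $\sX'\to B$ and to $M=\Oh(mE)$, where $m>0$ and $mE$ is Cartier. This gives $\Pi\colon\sX'\to\sY$.

If $Q$ is a divisor on $X'$ which is negative on the contracted curves, then
\begin{equation}\label{eq.vanishing}
H^0(E\cap X'_\reg,\Oh(Q)|_E)=0.
\end{equation}
In fact, $E\setminus X'_\reg$ has codimension at least two in $E$. So a power of a section extends to the normalisation of $E$, which is covered by $Q$-negative curves.

\begin{Lemma}\label{lem.root}
Let $S\to B$ be a map from a smooth germ such that $\Pi_S$ is not small. Then $S$ maps into $\Lambda_E$, and $\sigma_E$ extends over $S$.
\end{Lemma}

\begin{proof}
An exceptional divisor of $\Pi_S$ meets $X'$ inside $E$ and in dimension at least $n-1$. Its transform on $\sX_S$ is therefore a Cartier divisor whose restriction to $X$ is $kE$, for some $k\ge1$. By Lemma~\ref{lem.bundle}, $\Oh(E)$ extends to a line bundle $\mathcal E$ on $\sX_S$, and $\mathcal E^k$ has a section $\tau$ extending $\sigma_E^k$.

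We claim that over each Artin quotient $A$ of $\Oh_{S,0}$ the section $\tau$ has a $k$-th root lifting $\sigma_E$. Given a root over $A/I$, with $\m_AI=0$, choose local liftings $s_i$ on $X'_\reg$. The sections $\tau-s_i^k$ of $\Oh(kE)\otimes I$ agree modulo $\sigma_E^{k-1}\Oh(E)\otimes I$. They define a section of $(\Oh(kE)/\Oh(E))\otimes I$ on $X'_\reg$, which vanishes by \eqref{eq.vanishing}. So each $s_i$ can be corrected to a root of $\tau$. The corrected sections are unique, and hence they glue. This proves the claim, by \eqref{eq.hartogs}. Thus $\sigma_E$ extends, and Proposition~\ref{prop.hodge}(1) applies.
\end{proof}

\begin{Lemma}\label{lem.codim}
If $\Pi$ is small, then $\Gamma$ has codimension two in $Y$, and the central fibre of $\sX^+$ is isomorphic to $X'$ over $Y$.
\end{Lemma}

\begin{proof}
By Kawamata--Viehweg vanishing, $R\pi_*M^{-1}$ is an ideal sheaf $\mathcal I$ with zero set $\Gamma$. Duality gives $R^1\pi_*M=\mathcal Ext^2(\Oh_Y/\mathcal I,\Oh_Y)$. If $\Gamma$ has codimension at least three, this sheaf vanishes, because $Y$ is Cohen--Macaulay. Note that $\pi_*M=\Oh_Y\sigma_E^m$. By Remark~\ref{rem.basechange}, $\Pi_*\sM$ is then locally generated by one section extending $\sigma_E^m$. This section has no zeros where $\Pi$ is an isomorphism. Its divisor is thus exceptional, a contradiction.

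Since $X'$ is terminal, the only possible exceptional divisor of the crepant morphism $X^+\to Y$ is the transform $E^+$ of $E$. A power of $\sigma_E$ gives a meromorphic section of the restriction to $X^+$ of an invertible power of $\sM^+$. Its divisor is independent of the local choices, ample over $Y$, and supported over $\Gamma$. If it were zero, then $\sX^+=\sY$, and a power of $\sM$ would be pulled back from $\sY$, which is absurd. Hence it is a multiple of $E^+$, and the coefficient is negative by the negativity lemma. So $X^+$ and $X'$ are both the relative Proj of $\bigoplus_k\{g\in\Oh_Y\mid\operatorname{ord}_Eg\ge k\}$.
\end{proof}

Assume that $\Pi$ is small. We describe $\sX'$ and $\sX^+$ over the general point of $\Gamma$. Along a dense Zariski open set $\Gamma^\circ\subseteq\Gamma$, which we shrink when needed, $Y$ is locally the product of a Du Val singularity with $\C^{n-2}$ \cite{Reid}, and $\pi$ is induced by the minimal resolution. Since $E$ is irreducible, the monodromy permutes the vertices of the Dynkin diagram transitively. So the singularity is $A_r$ with $r=1$ or $2$. Let $\ell=\ell_1+\dots+\ell_r$ be the fibre over a point of $\Gamma^\circ$. Then $E\cdot\ell=-2$; intersection numbers with $\ell$ are always taken on $X'$.

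Lift the coordinates of $\C^{n-2}$ to $\sY$. Near $\ell$, the space $\sX'$ is then a deformation of the minimal resolution over $B\times\C^{n-2}$, and so it is induced from the semiuniversal one \cite{Artin,KatzM}. The latter has base $\{(h_0,\dots,h_r)\mid\sum h_j=0\}$. It is obtained from
\[xy=(w-h_0)\cdots(w-h_r)\]
by taking the closure of the graph of the maps $[x:\prod_{j<i}(w-h_j)]$ to $\mathbb P^1$, for $1\le i\le r$. Its fibres contain compact curves exactly over the hyperplanes $h_i=h_j$, and $\ell$ deforms over $h_0=h_r$. We regard the $h_j$ as functions on $B\times\C^{n-2}$.

\begin{Lemma}\label{lem.local}
In the above notation:
\begin{enumerate}
\item Near $\ell$, the space $\sX^+$ is given by the same construction with $h_0$ and $h_r$ exchanged.
\item Let $S\to B$ be a map from a smooth germ with $\Pi_S$ small. Then $\Pi^+_S$ is small, and transforming a line bundle from $\sX'_S$ to $\sX^+_S$ changes the sign of its degree on $\ell$.
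\item If $E$ deforms near $\ell$ along a tangent vector $\xi\in B$, then $X'_\xi$ and $X^+_\xi$ are isomorphic over $Y_\xi$ near $\ell$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Since $r\le2$, the exchange reverses the order of the $h_j$. Assume that $\Pi_S$ is small, so that the $h_j$ are pairwise distinct on $S\times\C^{n-2}$, and put $P_j=\{x=w-h_j=0\}$. The pull-backs of $\Oh_{\mathbb P^1}(1)$ form the basis of the local Picard group dual to the $\ell_i$. Their classes are $\sum_{j\ge i}P_j$, for $1\le i\le r$. For the reversed order the corresponding classes are $\sum_{j<i}P_j$. As $\sum_jP_j$ is the divisor of $x$, one basis is the negative of the other. For $S=B$ this shows that $\sM$ becomes ample on the reversed model, which proves (1). It also proves (2), since an exceptional divisor of $\Pi_S^+$ would contain $E$ and would be visible near $\ell$.

On the minimal resolution of the surface singularity, the first-order obstruction to deforming $\ell$ is the map $H^1(\Theta)\to H^1(\mathcal N_\ell)=H^1(\omega_\ell)=\C$. It is onto, because $H^1$ is right exact on this surface and $\Theta\to\mathcal N_\ell$ is onto outside a finite set. Its kernel is therefore the hyperplane $h_0=h_r$. Applying this to every slice, the assumption of (3) gives $h_0=h_r$ on $\Spec\C[\varepsilon]/(\varepsilon^2)\times\C^{n-2}$. Now (3) follows from (1).
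\end{proof}

By Lemma~\ref{lem.codim}, $\sX^+$ is a deformation of $X'$. Its transport is a deformation of $X$ over $B$, and hence has the form $\iota^*\sX$ for a map $\iota\colon B\to B$.

\begin{Lemma}\label{lem.iota}
Assume that $\Pi$ is small.
\begin{enumerate}
\item The map $\iota$ is linear.
\item If $E$ deforms along a tangent vector $\xi$ near $\pi^{-1}(\Gamma^\circ)$, then $\iota(\xi)=\xi$.
\item For $S=\Fix(\iota)$, the morphism $\Pi_S$ is not small.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The class of the graph of $\sX\dashrightarrow\iota^*\sX$ defines an endomorphism $g$ of $H^n(X,\C)$, independent of $t$. For general $t$ it is induced by a bimeromorphic map $X_t\dashrightarrow X_{\iota(t)}$. So it is a morphism of Hodge structures $H^n(X_t)\to H^n(X_{\iota(t)})$, and $g[\Omega_t]=c(t)[\Omega_{\iota(t)}]$ with $c(t)\ne0$. By continuity, $g$ preserves the Hodge decomposition of $X$. Comparing $(n,0)$-components shows that $c(t)$ is a constant $c$. Comparing $(n-1,1)$-components gives $\iota(t)=c^{-1}g(t)$.

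(2) Away from $E$, the deformations $X'_\xi$ and $X^+_\xi$ are both identified with $Y_\xi$. By Lemma~\ref{lem.local}(3), this identification extends across $\pi^{-1}(\Gamma^\circ)$. Hence $X_\xi$ and $X_{\iota(\xi)}$ are isomorphic deformations over a Zariski open set $V\subseteq X$ whose complement has codimension at least two.

Let $\beta$ be a closed $(n-1,1)$-form representing $\xi-\iota(\xi)$. Then $\beta=\bar\partial\phi$ on $V$, for some $(n-1,0)$-form $\phi$. The form $\beta-d\phi$ is closed of type $(n,0)$, so it is holomorphic and extends to a multiple $a\Omega$ on $X$. Thus $[\beta]-a[\Omega]$ lies in the kernel of $H^n(X,\C)\to H^n(V,\C)$. By \cite[8.2.8]{Deligne}, this kernel has only Hodge types $(p,q)$ with $p,q\ge2$. Therefore $[\beta]=0$.

(3) The germ $S$ is smooth by (1), and $\sX_S=(\iota^*\sX)_S$. So there is an isomorphism $\psi$ over $S$ between neighbourhoods of $X^\circ$ in $\sX'_S$ and in $\sX^+_S$, equal to the identity on $X^\circ$. For every Artin quotient $A$ of $\Oh_{S,0}$, it extends to an isomorphism $X'_A\to X^+_A$, because $X'$ is normal. Taking direct images of structure sheaves, we obtain an automorphism of $Y_A$ lifting the identity of $Y$.

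This automorphism is trivial, because $H^0(Y,\Theta_Y)=0$. Indeed, a nonzero vector field would lift to an equivariant resolution, and contraction with $\Omega$ would give a nonzero holomorphic $(n-1)$-form; but $h^{n-1,0}(X)=h^1(X,\Oh_X)=0$. Consequently $\Pi^+_S\circ\psi=\Pi_S$ to all orders along $X^\circ$, and hence near $X^\circ$.

Work over a neighbourhood of a point of $\Gamma^\circ$. Near $X^\circ$, the line bundles $\sM_S$ and $\psi^*\sM_S^+$ are isomorphic outside the exceptional locus of $\Pi_S$. If $\Pi_S$ were small, the isomorphism would extend across this locus. Restricting to $X^\circ$ and extending once more, we would get $M\cong\sM^+|_{X'}$ near $\ell$. But these bundles have degrees of opposite sign on $\ell$.
\end{proof}

\begin{Proposition}\label{prop.exceptional}
The section $\sigma_E$ extends over $\Lambda_E$. If $\Pi$ is not small, then $\Lambda_E=B$. If $\Pi$ is small, then $\Lambda_E=\Fix(\iota)$.
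\end{Proposition}

\begin{proof}
If $\Pi$ is not small, apply Lemma~\ref{lem.root} to $S=B$. Otherwise, Lemmas~\ref{lem.iota}(3) and~\ref{lem.root} show that $\Fix(\iota)\subseteq\Lambda_E$ and that $\sigma_E$ extends over $\Fix(\iota)$. Conversely, if $\xi\in\Lambda_E$, then $E\cap X'_\reg$ deforms along $\xi$, by Corollary~\ref{cor.tangent} and \eqref{eq.hartogs}. So $\iota(\xi)=\xi$ by Lemma~\ref{lem.iota}(2).
\end{proof}

The next lemma is the step that allows us to remove $E$ from a divisor.

\begin{Lemma}\label{lem.step}
Let $L$ be a line bundle on $X$ which is negative on the curves contracted by $\pi$, and let $S\to B_L$ be a map from a smooth germ.
\begin{enumerate}
\item If $S$ maps into $\Lambda_E$, then multiplication by an extension of $\sigma_E$ gives an isomorphism $H^0(L(-E)_A)\cong H^0(L_A)$ for every $\Spec A\to S$.
\item If $S$ does not map into $\Lambda_E$, then $\Pi$ is small. Put $L^+=L((L\cdot\ell)E)$. Then $L^+$ has an extension $\sL^+$ to $(\iota^*\sX)_S$, and the direct images on $S$ of $\sL$ and $\sL^+$ are isomorphic.
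\item In case \textup{(2)}, assume $L\cdot\ell=-1$, so that $L^+=L(-E)$. Then there are isomorphisms $H^0(\sL_A)\cong H^0(\sL^+_A)$, functorial in $\Spec A\to S$, given by division by $\sigma_E$ for $A=\C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Proposition~\ref{prop.exceptional} gives a flat deformation $E_A$ of $E\cap X'_\reg$. By \eqref{eq.vanishing} and induction on the length of $A$, every section of $\sL'_A$ vanishes on $E_A$. Now use \eqref{eq.hartogs}.

(2) By Lemmas~\ref{lem.root} and~\ref{lem.local}(2), the morphisms $\Pi$, $\Pi_S$ and $\Pi^+_S$ are small. So $\sX_S\dashrightarrow(\iota^*\sX)_S$ is an isomorphism in codimension one between manifolds. The transform $\sL^+$ of $\sL$ is a line bundle with the same direct image. The map is an isomorphism near $X^\circ\setminus E$, so the meromorphic identification of the two bundles gives $\sL^+|_X=L(aE)$ for some integer $a$. Lemma~\ref{lem.local}(2) says that $L\cdot\ell-2a=-L\cdot\ell$. Hence $a=L\cdot\ell$.

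(3) If $r=2$, the curves $\ell_1$ and $\ell_2$ are numerically equivalent and $L\cdot\ell$ is even. So $r=1$, and $\ell\cong\mathbb P^1$ has conormal bundle $\Oh(2)\oplus\Oh^{n-2}$. The bundles $L$ and $L^+$ have degrees $-1$ and $1$ on $\ell$. By the theorem on formal functions, their sheaves $R^1\pi_*$ vanish along $\Gamma^\circ$.

Let $Y^\circ$ be the complement in $Y$ of $(\Gamma\setminus\Gamma^\circ)\cup\pi(X'\setminus X'_\reg)$. The transforms of $\sL$ on $\sX'_S$ and on $\sX^+_S$ have the same direct image $\mathcal G$ on $\sY_S$, because both morphisms are small. By Remark~\ref{rem.basechange} and by \eqref{eq.hartogs} with $V=\pi^{-1}(Y^\circ)$, both spaces in the statement equal $H^0(Y^\circ,\mathcal G\otimes_{\Oh_S}A)$. For $A=\C$, the identification is the natural one away from $E$.
\end{proof}

\section{Deformation of pairs (Calabi--Yau manifold, reduced divisor)}

\subsection*{The case $K_X$ trivial and $H^1(X,\Oh_X)=0$}

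\begin{Theorem}\label{thm.regular}
Let $X$ be a projective manifold with $K_X$ trivial and $H^1(X,\Oh_X)=0$, and let $D$ be a reduced divisor. Then all sections of $L=\Oh(D)$ extend over $\Lambda_D$. The functor $\Def_{(X,D)}$ is prorepresented by the completion of $\Lambda_D\times|D|$ at $(0,D)$, and $\Lambda_D$ is the analytic subspace of $B$ defined by $[D]\cup[\Omega_t]=0$.
\end{Theorem}

\begin{proof}
We prove the first assertion by induction on the number of components of $D$, the case $D=0$ being trivial. In case (I) of Section~\ref{sec.review}, it follows from Proposition~\ref{prop.semiample}. In case (II), the exceptional divisor $E$ is covered by $D$-negative curves, and so it is a component of $D$. Put $S=\Lambda_D$, and let $\sigma$ be a section with divisor $D$. By Corollary~\ref{cor.tangent}, $\sigma$ lifts along every tangent vector $\xi\in S$.

Suppose first that $S\subseteq\Lambda_E$. By Lemma~\ref{lem.step}(1), the section $\sigma/\sigma_E$ lifts along every $\xi\in S$. Since the subspaces are linear, Corollary~\ref{cor.tangent} gives $S\subseteq\Lambda_{D-E}$. By induction all sections of $L(-E)$ extend over $S$. By Lemma~\ref{lem.step}(1), so do all sections of $L$.

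Suppose now that $S\not\subseteq\Lambda_E$, so that $\Pi$ is small. As $D$ is reduced, $D-E$ does not contain the general fibre $\ell$. Therefore
\[0>D\cdot\ell=-2+(D-E)\cdot\ell\ge-2.\]
If $D\cdot\ell=-2$, then $D$ coincides with $E$ near the general fibre. So $E$ deforms there along every $\xi\in S$. Lemma~\ref{lem.iota}(2) and Proposition~\ref{prop.exceptional} then give $S\subseteq\Lambda_E$, a contradiction.

Hence $D\cdot\ell=-1$. By Lemma~\ref{lem.step}(3), the section $\sigma/\sigma_E$ lifts along $\iota(\xi)$ for every $\xi\in S$. Since $\iota$ is linear, Corollary~\ref{cor.tangent} gives $\iota(S)\subseteq\Lambda_{D-E}$. By induction all sections of $L(-E)$ extend to $(\iota^*\sX)_S$. Using Lemma~\ref{lem.step}(3) again, all sections of $L$ lift over every Artin quotient of $\Oh_{S,0}$. This completes the induction.

We have $H^0(X,\Theta_X)\cong H^{n-1,0}(X)=0$, so the Kuranishi family is universal and deformations of $X$ have no nontrivial automorphisms. By Proposition~\ref{prop.hodge}(1), a deformation of $(X,D)$ over $A$ is thus the same as a map $\Spec A\to\Lambda_D$ together with a section of $\sL_A$ lifting $\sigma$, up to a unit. The direct image of $\sL$ on $\Lambda_D$ is free and commutes with base change, which gives the second assertion. The third follows from the two implications in Proposition~\ref{prop.hodge}(1).
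\end{proof}

\begin{Remark}
The proof uses good minimal models only for the pairs $(X,\epsilon D_1)$ with $0<D_1\le D$. If every component of $D$ is big, they are provided by \cite{BCHM}.
\end{Remark}

\begin{Remark}\label{rem.several}
All the $\Lambda_D$ are linear in the same coordinates. So for reduced divisors $D_1,\dots,D_k$, possibly with common components, the deformation space of $(X;D_1,\dots,D_k)$ is smooth: it is the germ of $\bigl(\bigcap_i\Lambda_{D_i}\bigr)\times\prod_i|D_i|$.
\end{Remark}

\subsection*{The general case}

As in \cite{LP,BDF}, we pass to the Beauville--Bogomolov decomposition. Consider the following property of a triple $(X,L,\sigma)$, where $X$ is any projective manifold.
\begin{itemize}
\item[$(*)$] For every surjection $A\to\bar A$ in $\Art$ and every deformation $(X_{\bar A},L_{\bar A},\sigma_{\bar A})$, the pair $(X_{\bar A},L_{\bar A})$ has a lifting $(X_A,L_A)$ such that $H^0(L_A)\to H^0(L)$ is onto.
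\end{itemize}
By base change, $H^0(L_A)\to H^0(L_{\bar A})$ is then onto as well. So $(*)$ implies that the triple is unobstructed. The triples in Theorem~\ref{thm.regular} satisfy $(*)$.

\begin{Lemma}\label{lem.abelian}
If $T$ is an abelian variety and $\sigma\neq0$, then $(T,L,\sigma)$ satisfies $(*)$.
\end{Lemma}

\begin{proof}
We first show that, on any deformation $(T_A,L_A)$, all sections of $L$ lift as soon as one nonzero section does. The bundle $L$ is the pull-back of an ample bundle $L_0$ on a quotient of $T$ by an abelian subvariety, and $H^0(L)=H^0(L_0)$. Choose an origin on $T_A$. A torsion point $x\in T$ with $t_x^*L\cong L$ lifts to a torsion section $x_A$. The bundle $t_{x_A}^*L_A\otimes L_A^{-1}$ is a torsion element of the kernel of $\Pic(T_A)\to\Pic(T)$. This kernel is a vector space, so the bundle is trivial. Hence the image of $H^0(L_A)\to H^0(L)$ is stable under the theta group of $L_0$, which acts irreducibly \cite{Mumford}.

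The bundle $L_0$ is the pull-back of a principal polarisation under an isogeny \cite{Mumford}, and theta divisors are log canonical \cite[Theorem~17.13]{Kollar}. So $L$ has a section $\sigma'$ with log canonical divisor. Given a deformation of $(T,L,\sigma)$ over $\bar A$, the section $\sigma'$ lifts to it. By Theorem~\ref{thm.lc}, the resulting deformation of $(T,L,\sigma')$ lifts over $A$. Then all sections lift over $A$.
\end{proof}

\begin{Theorem}\label{thm.main}
Let $X$ be a complex projective manifold with torsion canonical bundle and let $D\subset X$ be a reduced divisor. Then $\Def_{(X,D)}$ is unobstructed.
\end{Theorem}

\begin{proof}
By \cite{Beauville} and Remark~\ref{rem.cover}, we may assume $X=T\times X_1$, where $T$ is an abelian variety and $X_1$ is simply connected with trivial canonical bundle. Since $H^1(X_1,\Oh)=H^0(X_1,\Theta)=0$, we have $H^1(\Theta_X)=H^1(\Theta_T)\oplus H^1(\Theta_{X_1})$. Both factors are unobstructed, so every deformation of $X$ is a product. Moreover $L=\Oh(D)$ has the form $L_T\boxtimes L_1$. Every deformation of $L$ is the exterior product of its restrictions to two slices, because $H^1(X,\Oh)=H^1(T,\Oh)$.

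Take a deformation of $(X,L,\sigma)$ over $\bar A$, and restrict it to the two slices through a lifting of a general point of $X$. We obtain deformations of triples $(T,L_T,\sigma_T)$ and $(X_1,L_1,\sigma_1)$ with nonzero sections. The divisor of $\sigma_1$ is reduced, by generic smoothness. Both triples satisfy $(*)$, by Lemma~\ref{lem.abelian} and Theorem~\ref{thm.regular}. On the product of the two liftings over $A$, every element of $H^0(L)=H^0(L_T)\otimes H^0(L_1)$ lifts. Hence $(X,L,\sigma)$ satisfies $(*)$.
\end{proof}

\section{Nonreduced divisors and jump loci}

\begin{Example}\label{ex.K3}
Let $X$ be a projective K3 surface containing a chain $C_1,C_2,C_3$ of $(-2)$-curves, for instance the resolution of a quartic with an $A_3$ point. Put
\[D=C_1+2C_2+C_3,\qquad L=\Oh(D).\]
Then $D^2=-4$ and $h^0(L)=1$, so the deformation space of $(X,D)$ is a subspace of the $19$-dimensional germ $B_L$. It has dimension less than $19$. In fact, the very general fibre over $B_L$ has Picard group $\mathbb ZL$, so it contains no curve, since an irreducible curve on a K3 surface has self-intersection at least $-2$.

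For a connected reduced curve $C$, the subspace $\Lambda_C$ is the hyperplane orthogonal to $C$. By Remark~\ref{rem.several}, the decompositions
\[D=(C_1+C_2)+(C_2+C_3)=C_2+(C_1+C_2+C_3)\]
give two distinct linear subspaces of dimension $18$ over which $D$ deforms. Thus the deformation space is reducible, and $(X,D)$ is obstructed. Products with abelian varieties give examples in every dimension $n\ge2$.
\end{Example}

The two components just found are linear. This is a general fact.

\begin{Theorem}\label{thm.jump}
Let $X$ be a projective manifold with $K_X$ trivial and $H^1(X,\Oh_X)=0$. For every line bundle $L$ and every $k$, the germ of the analytic set
\[V_k(L)=\{t\in B_L\mid h^0(X_t,L_t)\ge k\}\]
is a finite union of linear subspaces. In particular, its irreducible components and all their intersections are smooth.
\end{Theorem}

\begin{proof}
For an arc $\gamma\colon(\C,0)\to B_L$, let $\rho(L,\gamma)$ be the rank of the direct image of $\sL$ along $\gamma$. It equals $h^0(L_{\gamma(s)})$ for small $s\neq0$. We claim that there is a finite set $\mathcal A_L$ of linear subspaces of $B_L$ such that $\rho(L,\gamma)$ depends only on which members of $\mathcal A_L$ contain $\gamma$.

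If $H^0(X,L)=0$, then $\rho=0$. For $L=\Oh(D)$ with $D$ effective, we use induction on the degree of $D$ with respect to an ample divisor. In case (I), $\rho$ is constant by Proposition~\ref{prop.semiample}. In case (II), Lemma~\ref{lem.step} gives
\[\rho(L,\gamma)=\begin{cases}\rho(L(-E),\gamma)&\text{if $\gamma$ lies in }\Lambda_E,\\
\rho(L^+,\iota\circ\gamma)&\text{otherwise.}\end{cases}\]
Both $L(-E)$ and $L^+$ have smaller degree than $L$. So we take for $\mathcal A_L$ the intersections with $B_L$ of the following: $\Lambda_E$, the members of $\mathcal A_{L(-E)}$ and, when $\Pi$ is small, the preimages under $\iota$ of the members of $\mathcal A_{L^+}$. This proves the claim.

Let $W$ be an irreducible component of $V_k(L)$, and let $\Lambda$ be the intersection of $B_L$ with all members of $\mathcal A_L$ containing $W$. There is an arc in $W$ lying in no other member. A general line in $\Lambda$ through the origin lies in exactly the same members, and hence its germ lies in $V_k(L)$. Therefore $W\subseteq\Lambda\subseteq V_k(L)$, and so $W=\Lambda$.
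\end{proof}

\end{document}
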